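\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Om}{\vec\Omega}
\newcommand{\Ga}{\vec\Gamma}
\newcommand{\ka}{\vec\kappa}
\newcommand{\vK}{\vec K}
\newcommand{\vM}{\vec M}
\newcommand{\vN}{\vec N}
\newcommand{\vV}{\vec V}
\newcommand{\vY}{\vec Y}
\newcommand{\tW}{\widetilde W}
\newcommand{\tS}{\widetilde S}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lax representations and Sklyanin brackets]{The Chaplygin ball on a plane and on a sphere -- Lax representations and Sklyanin brackets}
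\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J60, 37J35, 70E40, 70F25}
\keywords{Nonholonomic dynamics; Chaplygin ball; Lax representation; Hamiltonization; Sklyanin algebra}

\begin{document}

\begin{abstract}
We construct a Lax representation with an elliptic spectral parameter for the Chaplygin ball rolling over a plane, valid on the whole phase space. Borisov, Fedorov, and Mamaev had suggested that no such representation exists. The construction also covers the ball with a gyroscope, the ball in Kozlov's potential, and the Borisov--Fedorov case of rolling over a sphere.
We also solve the Hamiltonization problem for a dynamically nonsymmetric ball on a sphere. Apart from the known cases, its equations are not conformally Hamiltonian near any state of rest. On the other hand, they describe the zero level of the spin integral of a spherical ball bearing, and we prove that the bearing is conformally Hamiltonian for every ratio of the radii. The bracket is a product of two Sklyanin brackets and the Hamiltonian is the spin.
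\end{abstract}

\maketitle

\section{Introduction}

We study a balanced, dynamically nonsymmetric ball that rolls without slipping over a fixed plane or a fixed sphere, known as the \emph{Chaplygin ball}. The supporting surface enters the equations through a single number $\varepsilon$, which equals $1$ for the plane. Our first task is to find a Poisson structure for arbitrary $\varepsilon$. The second is to use its variables to write the integrable cases in Lax form.

The problem on a plane was solved by Chaplygin \cite{Ch} (see also \cite{Du}). It stays integrable when one adds a gyroscope (Markeev \cite{Ma}) or a certain quadratic potential (Kozlov \cite{Ko}). Borisov and Fedorov \cite{BF} found the integrable case $\varepsilon=-1$ on a sphere. Two questions about these systems have been raised in the literature.

One concerns Lax representations. Borisov, Fedorov, and Mamaev wrote in \cite[Section 1]{BFM} that a Lax pair with a spectral parameter is unknown for the Chaplygin ball and its generalizations, and that it probably does not exist. The closest later result that we know of is due to Tsiganov \cite{Ts1}, who gave Lax matrices associated with the separation variables on the zero level of the area integral. Chaplygin's reduction of the other levels to that one depends on the values of the integrals. The matrices found below are defined on the whole phase space, and neither separation variables nor values of the integrals enter their definition.

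The other question concerns Hamiltonization. For $\varepsilon=1$ the system is Hamiltonian after a change of time (Borisov and Mamaev \cite{BM1}). The same authors pointed out in \cite[Section 3]{BM2} that no similar Poisson structure is known for general $\varepsilon$ and a general potential. Tsiganov \cite{Ts2} later found one for the free ball with $\varepsilon=-1$, with a Hamiltonian different from the energy.

Our construction has a mechanical interpretation in terms of the spherical ball bearings of Dragovi\'c, Gaji\'c, and Jovanovi\'c \cite{DGJ1}. There the spin of each supporting ball is a first integral. Once the spins are fixed, the reaction forces are absorbed in a modified inertia operator $\mathbf I$, and $\sqrt{\det\mathbf I}$ is the density of an invariant measure. A bearing with one ball and zero spin obeys the equations of the Chaplygin ball \cite{DGJ2}. We keep the spin as a variable and treat $\sqrt{\det\mathbf I}$ as one more coordinate. The system then splits into two copies of the Poisson algebra of Sklyanin \cite{Sk}, coupled by the spin.

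In Section \ref{sec2} we recall the equations of motion. In Section \ref{sec3} we introduce the new variables and prove that the bearing is conformally Hamiltonian for every $\varepsilon$, see Theorem \ref{poisson}. The Lax representation for the cases of Chaplygin, Markeev, and Kozlov is given in Theorem \ref{lax1}, in Section \ref{sec4}. The Borisov--Fedorov case is treated in Theorem \ref{lax2}, in Section \ref{sec5}. Finally, in Section \ref{sec6} we show that the additional variable is needed: on its own phase space the ball is conformally Hamiltonian near a state of rest only for $\varepsilon=\pm1$, see Theorem \ref{nogo} and Corollary \ref{potencijal}.

\section{Rolling of the Chaplygin ball and the bearing with one ball}\label{sec2}

Consider a balanced ball of mass $m$ and radius $r$ on a fixed sphere of radius $R$. All vectors are written in the principal frame of the ball. Its inertia operator is
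\[
I=\diag(I_1,I_2,I_3),\qquad 0<I_1<I_2<I_3 .
\]
Set $D=mr^2$ and $\varepsilon=R/(R\pm r)$, with the plus sign for external contact and the minus sign for internal contact. For the plane, $\varepsilon=1$. Let $\Om$ be the angular velocity, $\Ga$ the unit normal at the contact point, $\ka$ the constant momentum of a gyroscope inside the ball, and $U(\Ga)$ a potential. The \emph{modified inertia operator} is
\[
\mathbf I=J-D\,\Ga\otimes\Ga,\qquad J=I+D\mathbf E,\qquad \mathbf E=\diag(1,1,1).
\]
The equations of motion are the case $c=0$ of the system
\begin{equation}\label{sistem}
\dot{\vK}=\vK\times\Om+\varepsilon\,\Ga\times\frac{\partial U}{\partial\Ga},\qquad
\dot{\Ga}=\varepsilon\,\Ga\times\Om,\qquad
\vK=\mathbf I\Om+c\,\Ga+\ka
\end{equation}
(see \cite{BM2,DGJ3}). The energy is $H+U$, where $H=\frac12\ip{\mathbf I\Om}{\Om}$.

The constant $c$ has a mechanical meaning. Let a homogeneous ball of radius $r_1$, mass $m_1$, and moment of inertia $j_1$ roll between a fixed sphere of radius $R$ and a concentric outer sphere with inertia operator $I$. By \cite[Proposition 3.2 and Theorem 4.1]{DGJ1}, the projection $c_1$ of the angular velocity of the small ball to $\Ga$ is conserved, and the outer sphere moves according to \eqref{sistem} with $\ka=0$, $U=0$, and
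\[
\varepsilon=\frac{R}{2R+2r_1},\qquad D=\delta^2(j_1+m_1r_1^2),\qquad c=\delta j_1c_1,\qquad \delta=\frac{R+2r_1}{2r_1}.
\]
Configurations giving other values of $\varepsilon$ are described in \cite{DGJ2}.

From now on $\varepsilon\ne0$ and $D>0$ are arbitrary. We call $c$ the \emph{spin}, and we consider \eqref{sistem}, together with $\dot c=0$, on the reduced phase space of the bearing
\[
\mathcal M=\R^3\times S^2\times\R\,\{\Om,\Ga,c\}.
\]
The phase space of the Chaplygin ball is the hypersurface $\mathcal N=\{c=0\}$.

\section{The new variables and the Poisson structure}\label{sec3}

Let $\Lambda=DJ^{-1}=\diag(\Lambda_1,\Lambda_2,\Lambda_3)$, so that $0<\Lambda_i<1$. We introduce
\begin{equation}\label{prho}
\rho=\sqrt{\frac{\det\mathbf I}{\det J}}=\sqrt{1-\ip{\Ga}{\Lambda\Ga}}>0,\qquad
p=\rho\big(D\ip{\Ga}{\Om}-c\big),
\end{equation}
and the abbreviations
\[
\vM=\vK-\ka,\qquad \vY=\rho\vM+p\,\Ga,\qquad \vV=\Lambda\vY,\qquad \vN=\Lambda\vM\times\Lambda\Ga .
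\]
A prime denotes the derivative $D\rho\,\frac{d}{dt}$ with respect to a new time.

\begin{lem}\label{promenljive}
The map $(\Om,\Ga,c)\mapsto(\vK,p,\Ga)$ is a diffeomorphism of $\mathcal M$ onto $\R^4\times S^2$. We have
\begin{equation}\label{inverz}
D\rho\,\Om=\vV,\qquad c=\ip{\Ga}{\Lambda\vM}-p\rho,\qquad 2DH+c^2=p^2+\ip{\vM}{\Lambda\vM},
\end{equation}
and the equations of motion take the form
\begin{equation}\label{nove}
\begin{aligned}
\vK'&=\vK\times\vV+\rho\,\vec f, &\qquad p'&=\ip{\vK}{\vN}+\ip{\Lambda\Ga}{\vec f\,},\\
\Ga'&=\varepsilon\,\Ga\times\vV, & \rho'&=-\varepsilon\ip{\Ga}{\vN},
\end{aligned}
\end{equation}
where $\vec f=\varepsilon D\,\Ga\times\partial U/\partial\Ga$.
\end{lem}

\begin{proof}
By definition, $\vM=J\Om-(p/\rho)\Ga$. Thus $\vY=\rho J\Om$, which is the first relation in \eqref{inverz}. Its scalar product with $\Ga$ reads
\[
p+\rho c=\rho\ip{\Ga}{\Lambda\vM}+p(1-\rho^2),
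\]
which is the second one. These two relations define the inverse map. The third follows from
\[
2D\rho H=\ip{\vM-c\,\Ga}{\vV}=\rho\ip{\vM}{\Lambda\vM}+p(c+p\rho)-c(p+\rho c).
\]

The equations for $\vK$ and $\Ga$ are \eqref{sistem} multiplied by $D\rho$. Next,
\[
\rho\rho'=-\ip{\Lambda\Ga}{\Ga'}=-\varepsilon\rho\ip{\Ga}{\vN}.
\]
Finally, $c'=0$ gives $\rho p'=\ip{\Ga'}{\Lambda\vM}-p\rho'+\ip{\Lambda\Ga}{\vK'}$. Since $\ip{\Ga'}{\Lambda\vM}=-\varepsilon p\ip{\Ga}{\vN}$, the first two terms cancel. The last one equals $\rho\ip{\vK}{\vN}+\rho\ip{\Lambda\Ga}{\vec f\,}$.
\end{proof}

On $\mathcal M\cong\R^4\times S^2$ we define
\begin{equation}\label{zagrada}
\begin{aligned}
&\{K_i,K_j\}=-p\,\epsilon_{ijk}K_k, &\qquad& \{p,K_i\}=(\vK\times\Lambda\vM)_i,\\
&\{\Gamma_i,\Gamma_j\}=-\varepsilon\rho\,\epsilon_{ijk}\Gamma_k, && \{K_i,\Gamma_j\}=\{p,\Gamma_j\}=0.
\end{aligned}
\end{equation}

\begin{thm}\label{poisson}
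Let $U=0$, and let $\varepsilon\neq0$ and $\ka$ be arbitrary. Then \eqref{zagrada} is a real-analytic Poisson bracket on $\mathcal M$, of rank four on an open dense set, with the Casimir functions
\[
C_1=p^2+\ip{\vM}{\Lambda\vM}=2DH+c^2,\qquad C_2=\ip{\vK}{\vK}.
\]
The system \eqref{sistem} is conformally Hamiltonian, with the spin as the Hamiltonian:
\[
\dot F=\frac1{D\rho}\{F,c\},\qquad F\in C^\infty(\mathcal M).
\]
\end{thm}

\begin{proof}
The bracket is the product of a bracket on $\R^4$ and a bracket on $S^2$. The latter comes from a nowhere vanishing bivector on a surface, so it is symplectic. The former is
\[
\{F,G\}=-\frac14\det\frac{\partial(F,G,C_2,C_1)}{\partial(K_1,K_2,K_3,p)},
\]
as one sees by taking coordinate functions for $F$ and $G$. Hence $C_1$ and $C_2$ are Casimir functions. On the dense set $dC_1\wedge dC_2\ne0$ this bivector is nonzero and tangent to the two-dimensional level sets of $(C_1,C_2)$. It therefore satisfies the Jacobi identity there, and everywhere by continuity.

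From \eqref{prho} and \eqref{inverz} we get
\[
\frac{\partial c}{\partial\vK}=\Lambda\Ga,\qquad \frac{\partial c}{\partial p}=-\rho,\qquad \frac{\partial c}{\partial\Ga}=\Lambda\vM+\frac p\rho\Lambda\Ga=\frac{\vV}{\rho}.
\]
Therefore
\begin{gather*}
\{\vK,c\}=p\,\vK\times\Lambda\Ga+\rho\,\vK\times\Lambda\vM=\vK\times\vV,\\
\{p,c\}=\ip{\vK\times\Lambda\vM}{\Lambda\Ga}=\ip{\vK}{\vN},\qquad \{\Ga,c\}=\varepsilon\,\Ga\times\vV,
\end{gather*}
which are the equations \eqref{nove} with $\vec f=0$.
\end{proof}

On $\mathcal N$ the Casimir functions fix the energy and the length of the momentum. As a consequence, we have:

\begin{cor}
Let $U=0$, let $(2Dh,k)$ be a regular value of $(C_1,C_2)$, and let $\Sigma\subset\R^4$ be the corresponding level surface. In the new time, the motions of the Chaplygin ball with $H=h$ and $\ip{\vK}{\vK}=k$ are the zero-level trajectories of the Hamiltonian $c$ on the compact symplectic four-manifold $\Sigma\times S^2$.
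\end{cor}

\begin{remark}
For $\ka=0$, the first line of \eqref{zagrada} is Sklyanin's quadratic bracket \cite{Sk}:
\[
\{K_i,K_j\}=-pK_k,\qquad \{p,K_i\}=(\Lambda_k-\Lambda_j)K_jK_k,
\]
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The variables $(\Ga,\rho)$ satisfy the same relations multiplied by $\varepsilon$. Thus the ratio of the radii is the relative normalization of two Sklyanin brackets, and $c$ is a bilinear coupling between them.

Any vector field $v$ becomes Hamiltonian for the rank two bivector $v\wedge\partial_s$ once an idle variable $s$ is added \cite[Section 2.2]{BBM}. The bracket \eqref{zagrada} is of a different nature, since its generic leaves are compact and four-dimensional.
\end{remark}

\section{Rolling over a plane -- a Lax representation}\label{sec4}

We identify $\lambda+\vec x$, where $\lambda\in\C$ and $\vec x\in\C^3$, with the matrix $\lambda-\sqrt{-1}\sum x_i\sigma_i$, where $\sigma_i$ are the Pauli matrices. The scalar product is extended bilinearly. Then
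\[
\vec x\,\vec y=-\ip{\vec x}{\vec y}+\vec x\times\vec y,\qquad \tr(\lambda+\vec x)=2\lambda,\qquad \det(\lambda+\vec x)=\lambda^2+\ip{\vec x}{\vec x}.
\]
Our Lax pairs are $4\times4$ matrices of the form
\begin{equation}\label{par}
\mathcal L=\begin{pmatrix}0&p+\vec x\\ \rho+\vec y&0\end{pmatrix},\qquad
\mathcal A=\frac1{2D\rho}\begin{pmatrix}\vec a+\vec b&0\\0&\vec a-\vec b\end{pmatrix}.
\end{equation}
By the multiplication rule, the equation $\dot{\mathcal L}=[\mathcal A,\mathcal L]$ means that
\begin{align}
\label{L1}\vec x\,'&=\vec a\times\vec x+p\,\vec b, & p'&=-\ip{\vec b}{\vec x},\\
\label{L2}\vec y\,'&=\vec a\times\vec y-\rho\,\vec b, & \rho'&=\ip{\vec b}{\vec y}.
\end{align}
The characteristic polynomial of $\mathcal L$ is
\begin{equation}\label{karakt}
\mu^4-2\big(p\rho-\ip{\vec x}{\vec y}\big)\mu^2+\big(p^2+\ip{\vec x}{\vec x}\big)\big(\rho^2+\ip{\vec y}{\vec y}\big).
\end{equation}

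The spectral parameter is a point of the elliptic curve
\[
\mathcal E\colon\qquad w_i^2=\Lambda_i-z,\qquad i=1,2,3.
\]
Set $W=\diag(w_1,w_2,w_3)$ and $w=\det W$. A tilde denotes the adjugate matrix, for example $\tW=\diag(w_2w_3,w_1w_3,w_1w_2)$. Since $\tL$ is proportional to $J$, Kozlov's potentials, which are the multiples of $\ip{I\Ga}{\Ga}$, can be written up to an additive constant as
\begin{equation}\label{kozlov}
U=\frac{\nu^2}{2D}\ip{\Ga}{\tL\Ga},\qquad \nu^2\in\R.
\end{equation}

\begin{thm}\label{lax1}
Let $\varepsilon=1$, let $U$ be given by \eqref{kozlov}, and assume that $\nu=0$ or $\ka=0$. For every $c$, the system \eqref{sistem} is equivalent to the Lax equation $\dot{\mathcal L}=[\mathcal A,\mathcal L]$, where in \eqref{par}
\begin{align*}
\vec x&=W\vM-zW^{-1}\ka+\nu\tW\Ga, & \vec y&=W\Ga,\\
z\,\vec a&=\tW\vV+\nu\rho\,W\tL\Ga, & z\,\vec b&=W\vN+\nu\tW(\tL\Ga\times\Ga).
\end{align*}
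The polynomial \eqref{karakt} determines $c$ and the three first integrals
\[
F_1=2D(H+U)+c^2,\qquad F_2=\ip{\vK}{\vK}-\nu^2\ip{\Ga}{\Lambda\Ga},\qquad F_3=\ip{\vK}{\Ga}.
\]
\end{thm}

Chaplygin's original problem is the case $\nu=0$, $\ka=0$, $c=0$. The proof rests on the following identities, each of which is checked by comparing components.

\begin{lem}\label{identiteti}
For $\vec u,\vec v\in\C^3$ we have:
\begin{itemize}
\item[(i)] $W\vec u\times W\vec v=\tW(\vec u\times\vec v)$ and $\tW\vec u\times\tW\vec v=\tW(\Lambda-z)(\vec u\times\vec v)$;
\item[(ii)] $\tW\vec u\times W\vec v=W\big(\vec u\times(\Lambda-z)\vec v\big)$;
\item[(iii)] $\Lambda\vec u\times\Lambda\vec v=\tL(\vec u\times\vec v)$ and $\Lambda(\Lambda\vec u\times\vec v)=\vec u\times\tL\vec v$;
\item[(iv)] $W\tW=w\mathbf E$ and $\tW^2=\tL+z\Lambda+z(z-\tr\Lambda)\mathbf E$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{lax1}]
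In \eqref{nove} we now have $\vec f=\nu^2\,\Ga\times\tL\Ga$. Note that
\[
\vV\times\Lambda\Ga=\rho\vN,\qquad \vV\times\Lambda\vM=-p\vN,\qquad \ip{\vN}{\Lambda\Ga}=\ip{\vN}{\Lambda\vM}=0.
\]

We start with \eqref{L2}. Items (i), (ii), and (iv) give
\begin{align*}
z\,\vec a\times\vec y&=W\big(\vV\times(\Lambda-z)\Ga\big)+\nu\rho\,\tW(\tL\Ga\times\Ga)=zW(\Ga\times\vV)+z\rho\,\vec b,\\
z\ip{\vec b}{\vec y}&=\ip{\vN}{(\Lambda-z)\Ga}=-z\ip{\Ga}{\vN}.
\end{align*}
Thus \eqref{L2} is equivalent to the second line of \eqref{nove}.

Next, consider \eqref{L1} for $\nu=0$. Here $\vec x=W^{-1}(\Lambda\vM-z\vK)$ and $\vec x\,'=W\vK'$. By (ii),
\begin{align*}
z\,\vec a\times\vec x&=W\big(\vV\times(\Lambda\vM-z\vK)\big)=zW(\vK\times\vV)-zp\,\vec b,\\
-z\ip{\vec b}{\vec x}&=-\ip{\vN}{\Lambda\vM-z\vK}=z\ip{\vK}{\vN}.
\end{align*}
Thus \eqref{L1} is equivalent to the first line of \eqref{nove}.

Now let $\ka=0$, so that $\vM=\vK$ and $\vN=\tL(\vK\times\Ga)$. We expand the right-hand sides of \eqref{L1} in powers of $\nu$. The terms free of $\nu$ have just been computed. In $z(\vec a\times\vec x+p\,\vec b)$ the coefficient of $\nu$ is
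\begin{multline*}
\tW\vV\times\tW\Ga+\rho\,W\tL\Ga\times W\vK+p\,\tW(\tL\Ga\times\Ga)\\
=\tW\big((\Lambda-z)(\vV\times\Ga)+\tL\Ga\times\vY\big)=z\tW(\Ga\times\vV),
\end{multline*}
because $\Lambda(\vV\times\Ga)=\vY\times\tL\Ga$ by (iii). The coefficient of $\nu^2$ is
\[
\rho\,W\tL\Ga\times\tW\Ga=-\rho\,W\big(\Ga\times(\Lambda-z)\tL\Ga\big)=z\rho\,W(\Ga\times\tL\Ga),
\]
because $\Lambda\tL$ is scalar. In $-z\ip{\vec b}{\vec x}$ the coefficient of $\nu$ is
\[
-w\ip{\tL(\vK\times\Ga)}{\Ga}-w\ip{\tL\Ga\times\Ga}{\vK}=0,
\]
and, by (iv), the coefficient of $\nu^2$ is
\[
-\ip{\tL\Ga\times\Ga}{\tW^2\Ga}=z\ip{\Lambda\Ga}{\Ga\times\tL\Ga}.
\]
Therefore \eqref{L1} reads
\[
W\vK'+\nu\tW\Ga'=W(\vK\times\vV+\rho\vec f\,)+\nu\tW(\Ga\times\vV),\qquad p'=\ip{\vK}{\vN}+\ip{\Lambda\Ga}{\vec f\,}.
\]
Together with \eqref{L2}, this is equivalent to \eqref{nove}.

Finally, from \eqref{inverz} and (iv) we obtain, in both cases,
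\begin{align*}
p\rho-\ip{\vec x}{\vec y}&=zF_3-c-\nu w,\qquad\qquad \rho^2+\ip{\vec y}{\vec y}=1-z,\\
p^2+\ip{\vec x}{\vec x}&=F_1-zF_2+2\nu wF_3+\nu^2z(z-\tr\Lambda)+z\ip{\ka}{\Lambda(\Lambda-z)^{-1}\ka}.
\end{align*}
Hence the coefficient of $\mu^2$ in \eqref{karakt} determines $c$ and $F_3$, and the constant term then determines $F_1$ and $F_2$.
\end{proof}

\begin{remark}
For Chaplygin's problem the spectral curve is
\[
\mu^4-2zF_3\,\mu^2+(F_1-zF_2)(1-z)=0.
\]
Through $\eta=w(\mu^2-zF_3)$ it covers the curve
\[
\eta^2=(\Lambda_1-z)(\Lambda_2-z)(\Lambda_3-z)\big(z^2F_3^2-(F_1-zF_2)(1-z)\big),
\]
which has genus two for generic values of the integrals.
\end{remark}

\begin{remark}
The building blocks of $\mathcal L$ are known from Hamiltonian mechanics. The matrices $p+W\vK$ and $\rho+W\Ga$ are Sklyanin's Lax operators \cite{Sk}. Their product, which is a diagonal block of $\mathcal L^2$, is the monodromy matrix of the lattice Landau--Lifshitz model with two sites (see \cite{FT}). A term of the type $W^{-1}\ka$ occurs for the Zhukovskii--Volterra gyrostat \cite{LOZ}, and $W\vK+\nu\tW\Ga$ is the elliptic Lax matrix of the Clebsch case \cite{Bo}. The substitution \eqref{prho} is what makes them applicable to the nonholonomic problem.
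\end{remark}

\section{Rolling over a sphere -- the Borisov--Fedorov case}\label{sec5}

Let $\varepsilon=-1$, $\ka=0$, $U=0$. The additional first integral, found in \cite{BF} for $c=0$ and in \cite{DGJ2} for all $c$, is
\begin{equation}\label{A}
F_3=\ip{A\vK}{\Ga},\qquad A=(\tr J)\mathbf E-2J=(\tr I+D)\mathbf E-2I .
\end{equation}
This time the two blocks of $\mathcal L$ have to be taken at different points of $\mathcal E$. Let $S=\diag(s_1,s_2,s_3)$, $s_i=\sqrt{\Lambda_i}$, and
\[
W_\pm=\frac1z\big(S\tW\pm\tS W\big).
\]
We apply the following form of the addition formulas on $\mathcal E$.

\begin{lem}\label{adicija}
For $\vec u,\vec v\in\C^3$ we have:
\begin{itemize}
\item[(i)] $SW\vec u\times W_\pm\vec v=\pm W_\pm(\Lambda\vec u\times\vec v)-\tS W(\vec u\times\vec v)$;
\item[(ii)] $\tS WW_\pm=z^{-1}(w\det S\pm\det\Lambda)\mathbf E\mp\tL$;
\item[(iii)] $W_\pm^2=\Lambda-z_\pm\mathbf E$, where $z_\pm=z^{-2}\big(z\,\tr\tL-2\det\Lambda\mp2w\det S\big)$;
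\item[(iv)] $W_+W_-=\Lambda-\dfrac{\det\Lambda}{Dz}A$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w_i^\pm$ be the diagonal entries of $W_\pm$. For distinct $i,j,k$,
\[
s_iw_iw_j^\pm=\frac1z\big(s_is_jw_k(\Lambda_i-z)\pm\Lambda_is_kw_iw_j\big)=\pm\Lambda_iw_k^\pm-s_is_jw_k,
\]
which gives (i). Item (ii) follows from $\tS^2W^2=(\det\Lambda)\mathbf E-z\tL$. The $i$-th entries of $S^2\tW^2$ and $\tS^2W^2$ are
\[
\det\Lambda-z\Lambda_i(\Lambda_j+\Lambda_k)+z^2\Lambda_i\qquad\text{and}\qquad \det\Lambda-z\Lambda_j\Lambda_k .
\]
Their sum gives (iii). Their difference gives (iv), since $\Lambda_j\Lambda_k=J_i\det\Lambda/D$.
\end{proof}

\begin{thm}\label{lax2}
Let $\varepsilon=-1$, $\ka=0$, $U=0$. For every $c$, the system \eqref{sistem} is equivalent to the Lax equation $\dot{\mathcal L}=[\mathcal A,\mathcal L]$, where in \eqref{par}
\[
\vec x=W_+\vK,\qquad \vec y=W_-\Ga,\qquad \vec a=-SW\vY,\qquad \vec b=\tS W(\vK\times\Ga).
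\]
The characteristic polynomial of $\mathcal L$ is
\[
\mu^4-2\Big(\frac{\det\Lambda}{Dz}F_3-c\Big)\mu^2+(C_1-z_+C_2)(1-z_-),
\]
and it determines $c$, $C_1$, $C_2$, and $F_3$.
\end{thm}

\begin{proof}
We have $\vY\times\vK=-p\,\vK\times\Ga$ and $\vY\times\Ga=\rho\,\vK\times\Ga$. Item (i) of Lemma \ref{adicija} gives
\begin{align*}
\vec a\times\vec x&=-W_+(\vV\times\vK)+\tS W(\vY\times\vK)=W_+(\vK\times\vV)-p\,\vec b,\\
\vec a\times\vec y&=W_-(\vV\times\Ga)+\tS W(\vY\times\Ga)=-W_-(\Ga\times\vV)+\rho\,\vec b.
\end{align*}
Item (ii) and $\vN=\tL(\vK\times\Ga)$ give $-\ip{\vec b}{\vec x}=\ip{\vK}{\vN}$ and $\ip{\vec b}{\vec y}=\ip{\Ga}{\vN}$. The functions $z_\pm$ are not constant on $\mathcal E$, so $W_\pm$ are invertible at a generic point. Thus \eqref{L1}, \eqref{L2} are equivalent to \eqref{nove} with $\varepsilon=-1$ and $\vec f=0$. The characteristic polynomial follows from \eqref{karakt}, \eqref{inverz}, and items (iii), (iv).
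\end{proof}

For $\varepsilon=1$ and $U=0$ there is also the evident Lax equation for the vector $\vK+\lambda\Ga$. It misses the energy, and its flow is a conjugation that does not depend on $\lambda$. The next statement shows that the pairs above are not degenerate in the latter sense.

\begin{prop}
In Theorems \ref{lax1} and \ref{lax2}, let $\mathcal L$ be the Lax matrix at a point with $\Gamma_1\Gamma_2\Gamma_3\ne0$. Then at most four points of $\mathcal M$ have a Lax matrix of the form $G\mathcal LG^{-1}$, with $G=\diag(G_1,G_2)$ block diagonal and independent of the spectral parameter.
\end{prop}

\begin{proof}
Mark such a point by a star. Then $\rho^*+\vec y\,^*=G_2(\rho+\vec y)G_1^{-1}$. We have $y_i=\Gamma_ie_i$, where $e_i=w_i$ or $e_i=w_i^-$. The nonzero functions $1,e_1,e_2,e_3$ transform by four different characters of the group of even sign changes of $(w_1,w_2,w_3)$, so they are linearly independent. Hence
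\[
G_2=\lambda G_1,\qquad \lambda=\rho^*/\rho>0,\qquad \Gamma_i^*\sigma_i=\lambda\Gamma_i\,G_1\sigma_iG_1^{-1}.
\]
Squaring the last relation and summing over $i$, we get $\lambda=1$, and then $G_1\sigma_iG_1^{-1}=\pm\sigma_i$. There are four such conjugations, and the Lax matrix determines the point.
\end{proof}

\section{Hamiltonization on the phase space of the ball}\label{sec6}

\subsection{Statement of the result}
Let $c=0$, $\ka=0$, $U=0$. The free Chaplygin ball is described by the vector field $X$ on $\mathcal N=\R^3\times S^2$ given by
\begin{equation}\label{slobodna}
\dot{\vM}=\vM\times\Om,\qquad \dot{\Ga}=\varepsilon\,\Ga\times\Om,\qquad \vM=\mathbf I\Om .
\end{equation}
We call $X$ \emph{conformally Hamiltonian} on an open set if $X=g\{\cdot,\Phi\}$ there, for a smooth Poisson bracket of any rank and smooth functions $\Phi$ and $g$, with $g$ nowhere zero. By the rectification theorem, this always holds near a point where $X\ne0$. The local question therefore arises only at the equilibria, among which are the \emph{states of rest} $\vM=0$.

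\begin{thm}\label{nogo}
The system \eqref{slobodna} is conformally Hamiltonian in a neighborhood of some state of rest if and only if $\varepsilon=\pm1$. The Hamiltonian can be taken to be the energy if and only if $\varepsilon=1$.
\end{thm}

The sufficiency is known. For $\varepsilon=1$, the system is conformally Hamiltonian on $\mathcal N$ with $\Phi=H$ \cite{BM1}. For $\varepsilon=-1$, it is conformally Hamiltonian with $\Phi=(\tr I+D)H-\ip{\vM}{\vM}$ on the set where
\[
\det\big((\tr I+D)\mathbf E-2\mathbf I\big)\ne0
\]
\cite[Propositions 2 and 3]{Ts2}. On the $i$-th principal axis this determinant equals $A_i(A_j-2D)(A_k-2D)$, with $A$ as in \eqref{A}. Since the $A_i$ are distinct, it is nonzero for at least one $i$. It remains to prove the necessity.

\subsection{Reduction to linear first integrals}
A \emph{linear integral} is a first integral $\ip{\vM}{\vec u(\Ga)}$, where $\vec u$ is smooth and nowhere zero on a nonempty open subset of $S^2$. The role of such integrals as Casimir functions is well known (see \cite{GM}).

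\begin{lem}\label{linearizacija}
If $X$ is conformally Hamiltonian near a state of rest, then it has a linear integral. If $\Phi=H$, then it has one with $\vec u$ parallel to $\Ga$.
\end{lem}

\begin{proof}
Take local coordinates $q^1,q^2$ on $S^2$. We expand all objects in Taylor series in $\vM$, graded by their weights under the dilations of $\vM$. The field $X$ has weight one, so every term of $\Phi=\Phi_0+\Phi_1+\Phi_2+\cdots$ is a first integral. Since $\dot q$ takes arbitrary values, $\Phi_0$ is constant. If $\Phi_1\not\equiv0$, it is the required integral.

Assume that $\Phi_1\equiv0$. Let $T$, $B$, $\Pi$, and $g_0$ be the values at $\vM=0$ of the matrices $\partial^2\Phi/\partial\vM^2$, $\{q^a,M_i\}$, $\{M_i,M_j\}$, and of the function $g$. The terms of $X=g\{\cdot,\Phi\}$ that are linear in $\vM$ give
\[
\dot q=g_0BT\vM,\qquad \Pi T=0.
\]
The map $\vM\mapsto\dot q$ has rank two. Hence $B$ has rank two and $T$ has rank at least two. The skew-symmetric matrix $\Pi$ then vanishes on a plane, so $\Pi=0$.

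It follows that the part of lowest weight in the bracket has weight $-1$. In this part, $\{\cdot,\cdot\}_0$, the $q^a$ commute, $\{q^a,M_i\}_0=B^a_i$, and $\{M_i,M_j\}_0$ is linear in $\vM$. The terms of lowest weight in the Jacobi identity and in the equations of motion show that $\{\cdot,\cdot\}_0$ is a Poisson bracket and that $X=g_0\{\cdot,\Phi_2\}_0$.

Choose a local basis $v_1,v_2,v_3$ of functions linear in $\vM$ such that $\{q^a,v_b\}_0=\delta^a_b$ for $a=1,2$ and $b=1,2,3$. By the Jacobi identity, every $\{v_b,v_{b'}\}_0$ commutes with $q^1,q^2$, so it is a multiple of $v_3$. Write $\{v_a,v_3\}_0=\theta_a(q)v_3$. The Jacobi identity for $v_1,v_2,v_3$ reads $\partial_1\theta_2=\partial_2\theta_1$. Thus locally $\theta_a=\partial_a\psi$, and $e^\psi v_3$ is a Casimir function of $\{\cdot,\cdot\}_0$. It is therefore a linear integral, and its vector $\vec u$ spans the kernel of $B$.

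If $\Phi=H$, then $\dot q=g_0B\Om$. This vanishes for $\Om=\Ga$, so the kernel of $B$ is spanned by $\Ga$.
\end{proof}

\subsection{Linear first integrals}
Integrals of the form $\sum x_iM_i\Gamma_i$ with constant $x_i$ were determined in \cite{DGJ2}. We need to allow an arbitrary dependence on $\Ga$.

\begin{lem}\label{linearni}
For $\varepsilon\ne\pm1$, the system \eqref{slobodna} has no linear integral. For $\varepsilon=-1$, it has none with $\vec u$ parallel to $\Ga$.
\end{lem}

\begin{proof}
Let $L=\ip{\vM}{\vec u}$ be a linear integral, and put
\[
P=\ip{\Ga}{I\Ga},\qquad Q=\ip{A\Ga}{I\Ga},\qquad L_+=\ip{\vM}{\Ga},\qquad L_-=\ip{\vM}{A\Ga}.
\]
We shrink the domain so that $\Gamma_1\Gamma_2\Gamma_3\,Q\ne0$. For $\Om=\Ga$ we have $\vM=I\Ga$ and $\dot{\Ga}=0$, so $\dot L=0$ gives $\ip{I\Ga\times\Ga}{\vec u}=0$. The vectors $\Ga$ and $A\Ga$ span the same plane as $\Ga$ and $I\Ga$. Hence
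\[
\vec u=\alpha\Ga+\beta A\Ga,\qquad L=\alpha L_++\beta L_-,
\]
with smooth functions $\alpha,\beta$ of $\Ga$.

Since $A\Ga\times\vM+\Ga\times A\vM=2J(\Ga\times\vM)$, and $J\Om$ is a combination of $\vM$ and $\Ga$, we have
\begin{equation}\label{BFid}
\ip{\vM\times\Om}{A\Ga}=\ip{A\vM}{\Ga\times\Om}.
\end{equation}
Thus $\dot L_+=(1-\varepsilon)\ip{\vM\times\Om}{\Ga}$ and $\dot L_-=(1+\varepsilon)\ip{\vM\times\Om}{A\Ga}$. The condition $\dot L=0$ becomes
\begin{equation}\label{uslov}
\big\langle\vM\times\Om,\,(1-\varepsilon)\alpha\Ga+(1+\varepsilon)\beta A\Ga\big\rangle+\dot\alpha L_++\dot\beta L_-=0.
\end{equation}

First take $\vM=\Ga\times A\Ga$. Then $L_\pm=0$. Both $\vM$ and $\Om$ are orthogonal to $I\Ga$, because $\ip{\Om}{I\Ga}=L_+$. They are not parallel: otherwise $\vM$ would be an eigenvector of $J$, whereas all its components are nonzero. Therefore $\vM\times\Om$ is a nonzero multiple of $I\Ga$, and \eqref{uslov} gives
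\[
(1-\varepsilon)\alpha P+(1+\varepsilon)\beta Q=0.
\]
For $\varepsilon=-1$ we get $\alpha=0$, which proves the second claim. For $\varepsilon\ne\pm1$ there is a nowhere vanishing function $\varphi$ such that
\[
\alpha=(1+\varepsilon)Q\varphi,\qquad \beta=-(1-\varepsilon)P\varphi .
\]

Next take $\Om=\Ga+\vec\xi$ and collect the terms of \eqref{uslov} that are linear in $\vec\xi$. Let $\vec\eta=\Ga\times\vec\xi$, which is an arbitrary tangent vector to $S^2$. The linear term of $\ip{\vM\times\Om}{\Ga}$ is $-\frac12dP(\vec\eta)$. By \eqref{BFid}, that of $\ip{\vM\times\Om}{A\Ga}$ is $\frac12dQ(\vec\eta)$. We obtain
\[
-(1-\varepsilon)\alpha\,dP+(1+\varepsilon)\beta\,dQ+2\varepsilon(P\,d\alpha+Q\,d\beta)=0,
\]
that is,
\[
\frac{d\varphi}\varphi=k_1\frac{dP}P+k_2\frac{dQ}Q,\qquad
k_1=\frac{(1-\varepsilon)(1+3\varepsilon)}{4\varepsilon^2},\quad
k_2=\frac{(1+\varepsilon)(1-3\varepsilon)}{4\varepsilon^2}.
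\]
Now $L=\varphi L_0$, where $L_0=(1+\varepsilon)QL_+-(1-\varepsilon)PL_-$. Hence
\begin{equation}\label{polinom}
PQ\,\dot L_0+\big(k_1Q\dot P+k_2P\dot Q\big)L_0=0.
\end{equation}
All factors are polynomials in $\Om$ and $\Ga$. By analytic continuation, \eqref{polinom} holds for all complex $\Om$ and $\Ga$ with $\ip{\Ga}{\Ga}=1$.

The functions $\ip{\Ga}{\Ga}$, $P$, $Q$ are independent linear forms in $x_i=\Gamma_i^2$, since their determinant is a nonzero multiple of a Vandermonde determinant. Thus $P=0$ and $Q=0$ are distinct lines in the complex plane $\sum x_i=1$. Neither of them is a line $x_i=0$, because $I$ is invertible and $A$ has at most one zero eigenvalue. We can therefore choose points with all $\Gamma_i\neq0$ at which exactly one of $P$, $Q$ vanishes.

At such a point with $P=0$, the linear forms in $\Om$
\[
\dot P=2\varepsilon\ip{I\Ga\times\Ga}{\Om},\qquad L_0=(1+\varepsilon)Q\ip{I\Ga}{\Om}
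\]
are nonzero, so \eqref{polinom} gives $k_1=0$. At such a point with $Q=0$, we have
\[
\dot Q=2\varepsilon\ip{AI\Ga\times\Ga}{\Om},\qquad L_0=-(1-\varepsilon)P\big\langle JA\Ga-D\ip{\Ga}{A\Ga}\Ga,\Om\big\rangle .
\]
The matrices $AI$ and $JA$ are polynomials of degree two in $I$, so they are not scalar. Hence both forms are nonzero and $k_2=0$. Thus $1+3\varepsilon=1-3\varepsilon=0$, a contradiction.
\end{proof}

Lemmas \ref{linearizacija} and \ref{linearni} prove the necessity in Theorem \ref{nogo}.

\subsection{Potentials and gyroscopes}
In the bracket of \cite{BM1} the $\Gamma_i$ commute, $\{\Gamma_i,M_j\}$ and the multiplier $g$ depend on $\Ga$ only, and $\{M_i,M_j\}$ is a polynomial of degree at most one in $\vM$. We say that a conformally Hamiltonian representation with these properties is of \emph{planar type}. The following statement answers the question from \cite{BM2}.

\begin{cor}\label{potencijal}
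Let $c=0$, and let $\ka$ and the smooth potential $U$ be arbitrary. If \eqref{sistem} has a representation of planar type whose Hamiltonian is a polynomial of degree two in $\vM$, then $\varepsilon=\pm1$. If the Hamiltonian is the energy $H+U$, then $\varepsilon=1$.
\end{cor}

\begin{proof}
The bracket consists of parts of weights $-1$ and $-2$. The terms of highest weight in the Jacobi identity show that the part of weight $-1$ is a Poisson bracket. The part of highest weight in \eqref{sistem} is \eqref{slobodna}. It is therefore conformally Hamiltonian with respect to this bracket and the quadratic part of the Hamiltonian, and Theorem \ref{nogo} applies.
\end{proof}

The construction of this paper uses the fact that the variable part of $\mathbf I$ has rank one. It does not cover the bearings of \cite{DGJ1} with several balls, or Fedorov's spherical support \cite{Fe} with several balls. A Lax representation for the latter system is a natural next question.

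\end{document}
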